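\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sTr}{sTr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Frac}{Frac}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{q}{Question}[section]
\newtheorem*{theorem2}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Entropy, Hochschild homology and arithmetic}
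\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitrov, Haiden, Katzarkov and Kontsevich bounded the entropy of an endofunctor from below by the logarithm of its spectral radius on Hochschild homology, assuming that the leading even and odd eigenvalues do not cancel. We remove this assumption for all admissible subcategories of derived categories of smooth complex projective varieties, and prove an $\ell$-adic version for varieties in any characteristic. No case of the standard conjectures is assumed. The proof reduces modulo $p$ and controls the reduction by a stability condition. We also construct an endofunctor of the derived category of a quiver whose entropy is the logarithm of a transcendental number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By Yomdin's theorem, the entropy of a smooth self-map of a compact manifold is at least the logarithm of its spectral radius on cohomology. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} defined the entropy $h_t(F)$ of an exact endofunctor, and proved the analogous inequality
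\begin{equation}\label{main}
\log\rho(HH_*(F))\le h_0(F)
\end{equation}
for saturated categories over $\CC$ under an extra hypothesis: the eigenvalues of maximal modulus on the even and on the odd part of $HH_*$, counted with multiplicity, must not be the same \cite[Theorem 2.8]{DHKK}. The hypothesis enters because the Lefschetz formula only computes supertraces. They expected it to be unnecessary \cite[Remark 2.9]{DHKK}.

Kikuta and Takahashi \cite{KT} removed it for pullbacks by surjective endomorphisms of varieties. Kikuta, Shiraishi and Takahashi \cite{KST} proved an unconditional bound with the numerical Grothendieck group in place of $HH_*$, and Ikeda \cite{Ikeda} proved a numerical bound for mass growth. For a variety $X$, the numerical group is only a subquotient of $HH_0$, so these two bounds do not see odd or transcendental cohomology. The argument of \cite{DHKK} does give \eqref{main} for all $F$ if the projector onto $H^{\rm even}(X)$ is algebraic, but this is an open case of the standard conjectures.

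Our main result is the following (Corollary \ref{admissible}).

\begin{theorem2}
Let $\mc C$ be an admissible subcategory of $D^b(X)$, where $X$ is any smooth complex projective variety. Then \eqref{main} holds for every dg endofunctor $F$ of $\mc C$.
\end{theorem2}

Besides $D^b(X)$ itself, this covers smooth proper Deligne--Mumford stacks \cite{BLS} and gluings of such categories along perfect bimodules \cite{Orlov}. Orlov \cite{Orlov} asked whether every saturated category is of this form, and we know of no counterexample. We do not prove \eqref{main} for all saturated categories. In that generality we prove Theorem \ref{factors}, which contains both the theorem above and \cite[Theorem 2.8]{DHKK}.

The source of these results is an estimate for the ordinary trace, without signs. It is uniform in the functor and valid in every characteristic (Theorem \ref{trace}).

\begin{theorem2}
Let $X$ be a smooth projective variety over an algebraically closed field and $G$ a generator of $D^b(X)$. There is a constant $C$ such that the trace of any Fourier--Mukai endofunctor $F$ on the total $\ell$-adic cohomology of $X$ is a rational number of absolute value at most $C\,\delta_0(G,FG)$.
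\end{theorem2}

Here $\delta_0$ is the complexity of \cite{DHKK}. Over a finite field, a polynomial in Frobenius separates even from odd cohomology, as Katz and Messing \cite{KM} observed. Finite fields have been used in the dynamics of maps and correspondences by Esnault--Srinivas \cite{ES} and Truong \cite{Truong}. In that setting the degree of a cycle is preserved by specialization. The complexity of an object can jump, and the graph of Frobenius need not lift, so a new estimate is required. We show that \emph{the numerical class of the special fibre of a complex is bounded linearly by the complexity of its generic fibre} (Theorem \ref{specialization}). The proof uses the stability conditions discovered by C.~Li \cite{Li}, in the form established over any field in the preprints \cite{LLL,Cheng}.

It is natural to ask whether $e^{h_0(F)}$ is itself always the spectral radius of some rational matrix. This is part of the algebraicity problem \cite[Question 4.1]{DHKK}. Fan \cite{Fan} recently showed that the curve $(e^t,e^{h_t(F)})$ need not be algebraic. In his examples $e^{h_0(F)}$ is still an algebraic integer, in agreement with the conjecture studied by Wu and Xu \cite{WX}. We disprove that conjecture (Theorem \ref{transcendental}).

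\begin{theorem2}
The bounded derived category of the quiver $\bullet\rightrightarrows\bullet\rightrightarrows\bullet\rightrightarrows\bullet$ has a dg endofunctor $F$ such that $e^{h_t(F)}$ is transcendental whenever $e^t$ is algebraic. In particular $e^{h_0(F)}$ is transcendental.
\end{theorem2}

Section 2 contains the specialization estimate and Section 3 the lower bounds. The example is given in Section 4, which is independent of these results. Section 5 lists what remains open.

\section{Complexity under specialization}

Subsection \ref{prelim} states the results we use on complexity and on stability conditions. In Subsection \ref{torsion} we extend the mass function from the special fibre of a family to all complexes supported on it. In Subsection \ref{generic} we pass to the generic fibre by a limit over thickenings.

\subsection{Preliminaries}\label{prelim}

\subsubsection{Complexity and entropy}
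A generator always means a split generator, and a saturated category is a smooth, proper, split-closed triangulated dg category. Functors between saturated categories are dg quasi-functors. For smooth projective varieties these are exactly the Fourier--Mukai functors \cite{Toen}. Operations on sheaves are derived.

We write $E\in A_1*\dots*A_r$ if there are morphisms $0=E_0\to\dots\to E_r\cong E$ with successive cones $A_1,\dots,A_r$. The operation $*$ is associative by the octahedral axiom. The complexity $\delta_t(G,E)$ is the infimum of $\sum e^{n_jt}$ over all relations
\begin{equation}\label{tower}
E\oplus E'\in G[n_1]*\dots*G[n_r],
\end{equation}
and $h_t(F)=\lim_n\frac1n\log\delta_t(G,F^nG)$ for any generator $G$. Put $\delta=\delta_0$; this is the least possible $r$ in \eqref{tower}. By \cite[Proposition 2.2]{DHKK},
\begin{equation}\label{basic}
\delta(E_1,E_3)\le\delta(E_1,E_2)\,\delta(E_2,E_3),\qquad \delta(FE_1,FE_2)\le\delta(E_1,E_2)
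\end{equation}
for any exact functor $F$. If $G$ generates a saturated category, the proof of \cite[Theorem 2.6]{DHKK} gives $C=C(G,t)>0$ such that for all $E$
\begin{equation}\label{ext}
C^{-1}\delta_t(G,E)\le\sum_n\dim\Ext^n(G,E)\,e^{-nt}\le C\,\delta_t(G,E).
\end{equation}

\subsubsection{Stability conditions}
We use the terminology of \cite{Bridgeland}. For a smooth projective variety $Y$, let $N(Y)$ be the quotient of $K_0(Y)$ by the radical of the Euler form $\chi$. It is a lattice of finite rank, and we fix a norm on $N(Y)_\RR$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{LLL}, \cite[Theorem 2.1]{Cheng}}]\label{existence}
Let $Y$ be a smooth projective variety over a field. There are a stability condition $\sigma=(\mc P,Z)$ on $D^b(Y)$, with $Z$ factoring through $N(Y)$, and a constant $c$ such that $\|[S]\|\le c\,|Z(S)|$ for all semistable objects $S$.
\end{theorem}

We need two immediate consequences.
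\begin{itemize}
\item[(S1)] Every bounded interval contains only finitely many of the numbers $|Z(S)|$, with $S\ne0$ semistable. In particular these numbers have a lower bound $\epsilon>0$.
\item[(S2)] For each $\Gamma\in D^b(Y)$ there is a constant $c_\Gamma$ such that $|\chi(\Gamma,S)|\le c_\Gamma|Z(S)|$ for all semistable $S$.
\end{itemize}
By (S1) the abelian categories $\mc P(\phi)$ have finite length. So every $A\in D^b(Y)$ lies in some $S_1*\dots*S_r$ with $S_j$ stable of non-increasing phases $\phi(S_j)$. Its mass is $m_\sigma(A)=\sum|Z(S_j)|$.

\subsection{The mass of a torsion complex}\label{torsion}
Let $R$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $K$. Let $\mc Y$ be smooth and projective over $R$ with geometrically connected fibres, and let $i:Y\to\mc Y$ be the special fibre. Fix $\sigma$ on $D^b(Y)$ as in Theorem \ref{existence}.

Let $\mc T\subset D^b(\mc Y)$ be the thick subcategory of complexes whose cohomology sheaves are killed by a power of $\pi$. By d\'evissage, $i_*:K_0(Y)\to K_0(\mc T)$ is an isomorphism. We use it to regard $Z$ and $\chi_\Gamma=\chi(\Gamma,-)$ as functions on $K_0(\mc T)$.

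Since $Y$ is a Cartier divisor with trivial normal bundle, the counit of adjunction fits into a triangle $A[1]\to i^*i_*A\to A\to A[2]$. Hence for $A,B\in D^b(Y)$ the sequence
\begin{equation}\label{homs}
\Hom(A,B)\xrightarrow{\ i_*\ }\Hom(i_*A,i_*B)\longrightarrow\Hom(A[1],B)
\end{equation}
is exact.

\begin{df}
A \emph{string} for $T\in\mc T$ is a sequence $(S_1,\dots,S_r)$ of $\sigma$-stable objects such that $T\in i_*S_1*\dots*i_*S_r$. Its \emph{mass} is $\sum|Z(S_j)|$. We denote by $m(T)$ the least mass of a string for $T$.
\end{df}

Strings exist because $T$ is an iterated extension of shifts of sheaves killed by $\pi$. The least mass is attained by (S1). Clearly $m(i_*A)\le m_\sigma(A)$.

\begin{lemma}\label{sorting}
Every $T\in\mc T$ has a string of mass $m(T)$ with non-increasing phases.
\end{lemma}

\begin{proof}
Take a string of mass $m(T)$ and put
\[
I=\sum_{a<b,\ \phi(S_a)<\phi(S_b)}|Z(S_a)|\,|Z(S_b)|\ \ge0 .
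\]
Suppose that two neighbours $S=S_j$ and $S'=S_{j+1}$ have phases $\phi<\phi'$. It suffices to produce a string of the same mass for which $I$ is smaller by at least $\epsilon^2$, since this can be done only finitely many times.

By associativity of $*$, the two neighbours combine to a single factor $U$ with a triangle $i_*S\to U\to i_*S'\to i_*S[1]$. We may replace $(S,S')$ by any string for $U$. As $\Hom(S',S)=0$, the sequence \eqref{homs} shows that the last arrow is $i_*w$ for some $w:S'\to S[1]$. So $U\cong i_*V$ for a triangle
\[
S\to V\to S'\xrightarrow{\,w\,}S[1].
\]
If $w=0$, we interchange $S$ and $S'$. This lowers $I$ by $|Z(S)||Z(S')|\ge\epsilon^2$.

Let $w\ne0$, so that $\phi'\le\phi+1$. If $\phi'=\phi+1$, then $w$ is a nonzero map between stable objects of the same phase, hence an isomorphism. Then $U=0$, contradicting minimality. Thus $\phi<\phi'<\phi+1$.

Let $V_1,\dots,V_s$ be the stable factors of $V$, in order of non-increasing phase. Their phases lie in $[\phi,\phi']$. Let $\lambda:\CC\to\RR$ be the real linear form which equals $1$ at the unit vectors of phases $\phi$ and $\phi'$. It is greater than $1$ at unit vectors of intermediate phase. Therefore
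\[
\sum_a|Z(V_a)|\le\lambda(Z(V))=|Z(S)|+|Z(S')|.
\]
Minimality forces equality, so each $V_a$ has phase $\phi'$ or $\phi$. Since $Z(S)$ and $Z(S')$ are linearly independent over $\RR$, the factors of phase $\phi'$ have total mass $|Z(S')|$ and those of phase $\phi$ have total mass $|Z(S)|$. Replace $(S,S')$ by $(V_1,\dots,V_s)$. The total contribution to $I$ of pairs with a member outside this block is unchanged. The contribution of pairs inside it drops from $|Z(S)||Z(S')|$ to zero.
\end{proof}

\begin{prop}\label{mass}
The function $m$ on $\mc T$ has the following properties.

\emph{(a)} $m(T[1])=m(T)$, and $m(T)\le m(T')+m(T'')$ if $T\in T'*T''$.

\emph{(b)} $|\chi_\Gamma(T)|\le c_\Gamma\,m(T)$.

\emph{(c)} $m(T\oplus T')=m(T)+m(T')$.
\end{prop}

\begin{proof}
Part (a) follows by shifting and concatenating strings, and (b) follows from (S2).

For (c), let $\mc Q(\phi)\subset\mc T$ be the extension closure of $i_*\mc P(\phi)$. Then $\mc Q(\phi+1)=\mc Q(\phi)[1]$, and \eqref{homs} gives $\Hom(\mc Q(\phi),\mc Q(\psi))=0$ for $\phi>\psi$. Group the terms of equal phase in Lemma \ref{sorting}. This gives a filtration of $T$ with factors $T_\phi\in\mc Q(\phi)$ of decreasing phases, and
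\begin{equation}\label{HNmass}
m(T)=\sum_\phi|Z(T_\phi)|.
\end{equation}
So $\mc Q$ is a slicing of $\mc T$, and the factors $T_\phi$ are unique up to isomorphism \cite[Section 3]{Bridgeland}. Taking the direct sum of the filtrations of $T$ and $T'$, we get $(T\oplus T')_\phi\cong T_\phi\oplus T'_\phi$. The numbers $Z(T_\phi)$ and $Z(T'_\phi)$ lie on the same ray, so (c) follows from \eqref{HNmass}.
\end{proof}

\subsection{The specialization estimate}\label{generic}
A tower \eqref{tower} on the generic fibre extends over $R$, but the splitting $E\oplus E'$ need not extend with it. The defect is a fixed torsion complex, and it becomes negligible on high order thickenings of $Y$.

\begin{theorem}\label{specialization}
Let $\mc G\in D^b(\mc Y)$ restrict to a generator $\mc G_K$ of $D^b(\mc Y_K)$. Then for all $L\in D^b(\mc Y)$ and $\Gamma\in D^b(Y)$,
\[
|\chi(\Gamma,i^*L)|\le c_\Gamma\,m_\sigma(i^*\mc G)\,\delta(\mc G_K,L_K).
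\]
\end{theorem}

The object $\Gamma$ is not assumed to lift to $\mc Y$. Note also that the constant depends only on data on the special fibre, and not on $R$.

\begin{proof}
Consider the exact functors $L\mapsto L/\pi^n=L\otimes_RR/\pi^n$ from $D^b(\mc Y)$ to $\mc T$, and put
\[
\mu(L)=\limsup_{n\to\infty}\frac1n\,m(L/\pi^n).
\]
The object $L/\pi^n$ is an iterated extension of $n$ copies of $i_*i^*L$. Parts (a) and (b) of Proposition \ref{mass} therefore give
\begin{equation}\label{mubounds}
\mu(L)\le m_\sigma(i^*L),\qquad|\chi(\Gamma,i^*L)|\le c_\Gamma\,\mu(L).
\end{equation}
By (a), $\mu$ is invariant under shifts and subadditive in triangles. By (c), $\mu(L)\le\mu(L\oplus L')$.

If $T\in\mc T$, then $T/\pi^n\in T*T[1]$, so $m(T/\pi^n)\le2m(T)$ and $\mu(T)=0$. By subadditivity, $\mu(L)=\mu(L')$ whenever there is a morphism $L\to L'$ with cone in $\mc T$. Hence $\mu$ descends to isomorphism classes in the Verdier quotient $D^b(\mc Y)/\mc T\simeq D^b(\mc Y_K)$. Up to isomorphism, every object and every triangle of the quotient comes from $D^b(\mc Y)$. So the descended function is again shift invariant, subadditive, and non-increasing under passage to summands.

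Applying it to a shortest tower \eqref{tower} for $L_K$ gives $\mu(L)\le\mu(\mc G)\,\delta(\mc G_K,L_K)$. Now use \eqref{mubounds}.
\end{proof}

\begin{remark}
The last step follows Ikeda's comparison of mass and complexity \cite{Ikeda}. Harder--Narasimhan filtrations of torsion complexes and Langton's semistable reduction are part of the theory of stability conditions in families \cite{BLMNPS,LLL}. The function $\mu$ takes the place of semistable reduction here, so that only a stability condition on one fibre is needed.
\end{remark}

\section{The lower bound for entropy}

We first express traces over $\overline\FF_p$ as Euler characteristics. Theorem \ref{specialization} then bounds traces over any algebraically closed field. In Subsection \ref{saturated} we turn to saturated categories.

\subsection{Traces in positive characteristic}
Let $X$ be a smooth projective variety over an algebraically closed field in which the prime $\ell$ is invertible. Fix an isomorphism $\ZZ_\ell(1)\cong\ZZ_\ell$. The functor $F=\Phi_P=p_{2*}(P\otimes p_1^*-)$ with kernel $P\in D^b(X\times X)$ acts on $H^*(X,\QQ_\ell)$ by
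\[
F^H(\alpha)=p_{2*}\bigl(\ch(P)\cdot p_1^*(\alpha\cdot\td_X)\bigr).
\]
This action preserves parity, and it respects composition by Grothendieck--Riemann--Roch. Changing the trivialization of $\ZZ_\ell(1)$ replaces $F^H$ by a conjugate. The following lemma is the argument of Katz and Messing \cite{KM}, stated for kernels.

\begin{lemma}\label{frobenius}
Let $X$ be a smooth projective variety over $\overline\FF_p$. There are objects $\Gamma_0,\dots,\Gamma_s\in D^b(X\times X)$ and rational numbers $g_0,\dots,g_s$ such that
\[
\Tr\Phi_P^H=\sum_jg_j\,\chi(\Gamma_j,P)\qquad\text{for all }P\in D^b(X\times X).
\]
\end{lemma}

\begin{proof}
Choose a model of $X$ over some $\FF_q$, and let $f:X\to X$ be the corresponding Frobenius, a morphism over $\overline\FF_p$. Put $\gamma_j=(\mathrm{id},f^j):X\to X\times X$ and $\Gamma_j=(\gamma_{j*}\mc O_X)^\vee$. The Lefschetz trace formula and Riemann--Roch give
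\[
\sTr\bigl((f^*)^j\,\Phi_P^H\bigr)=\int_X\gamma_j^*\bigl(\ch(P)\,p_1^*\td_X\bigr)=\chi(X,\gamma_j^*P)=\chi(\Gamma_j,P).
\]
By \cite[Th\'eor\`eme 1.6]{Deligne}, the characteristic polynomial of $f^*$ on $H^n$ has integer coefficients, and its complex roots have modulus $q^{n/2}$. So the characteristic polynomials on $H^{\rm even}$ and $H^{\rm odd}$ are coprime in $\QQ[x]$. Choose $g=\sum g_jx^j\in\QQ[x]$ congruent to $1$ modulo the first and to $-1$ modulo the second. Then $\Tr\Phi_P^H=\sTr(g(f^*)\Phi_P^H)$.
\end{proof}

\subsection{The trace estimate}

\begin{theorem}\label{trace}
Let $X$ be a smooth projective variety over an algebraically closed field $\Omega$, let $\ell$ be invertible in $\Omega$, and let $G$ be a generator of $D^b(X)$. There is a constant $C$ such that every Fourier--Mukai endofunctor $F$ of $D^b(X)$ satisfies
\[
\Tr F^H\in\QQ,\qquad|\Tr F^H|\le C\,\delta(G,FG).
\]
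\end{theorem}

\begin{proof}
We begin with choices that do not depend on $F$. There is a finitely generated subring $A\subset\Omega$ containing $1/\ell$ over which $X$ has a smooth projective model $\mc X$ with geometrically connected fibres, and $G$ has a perfect model $G_A$. After localizing, $A$ is smooth over its prime ring $A_0$, which is $\ZZ$ or $\FF_p$. Choose a maximal ideal $\mathfrak m\subset A$. Let $\FF_q$ be its residue field and $k=\overline\FF_q$. Put $R_0=W(k)$ if $A_0=\ZZ$, and $R_0=k[[u]]$ otherwise.

There is an injection $A\to R_0$ lifting $A\to k$. Indeed, the completion of $A$ at $\mathfrak m$ is a power series ring over $W(\FF_q)$, respectively $\FF_q$, in elements $x_1,\dots,x_d\in\mathfrak m$, where $d$ is the transcendence degree of $\Frac A$ over the prime field. The maximal ideal of $R_0$ is uncountable, so we can send the $x_j$ to elements of it which are algebraically independent over $A_0$. The resulting map $A\to R_0$ is injective on $A_0[x_1,\dots,x_d]$. Since $A$ is a domain algebraic over this subring, the map is injective.

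Let $Y=\mc X_k\times\mc X_k$. Fix $\sigma$ on $D^b(Y)$ as in Theorem \ref{existence}, and $\Gamma_j,g_j$ for $\mc X_k$ as in Lemma \ref{frobenius}. Put $\mc G=G_A^\vee\boxtimes G_A$ and
\[
C_1=m_\sigma(\mc G_k)\sum_j|g_j|\,c_{\Gamma_j}.
\]
The object $\mc G_\Omega$ generates $D^b(X\times X)$ by \cite[Lemma 3.4.1]{BVdB}. Being a generator is unaffected by extension of the ground field, so $\mc G$ gives a generator over every field containing $A$.

Now let $F=\Phi_P$. The kernel $P$ and a shortest tower \eqref{tower} for $P$ with respect to $\mc G_\Omega$ are defined over a finitely generated subfield $K_1\subset\Omega$ containing $A$. The field $\Frac R_0$ has infinite transcendence degree over $\Frac A$. Hence $K_1$ embeds over $A$ in a finite extension $K$ of $\Frac R_0$. The resulting kernel $P_K$ satisfies
\begin{equation}\label{descent}
\delta(\mc G_K,P_K)\le\delta(\mc G_\Omega,P).
\end{equation}
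The valuation ring $R$ of $K$ is a complete discrete valuation ring, and its residue field is still $k$. So $\mc Y=\mc X_R\times_R\mc X_R$ has special fibre $Y$. Extend $P_K$ to an object $L\in D^b(\mc Y)$, which is perfect because $\mc Y$ is regular.

\'Etale cohomology is invariant under extensions of algebraically closed fields, so $\Tr F^H$ can be computed on $\mc X_{\overline K}$. By smooth and proper base change, the restriction maps
\[
H^*(\mc X_{\overline K},\QQ_\ell)\longleftarrow H^*(\mc X_R,\QQ_\ell)\longrightarrow H^*(\mc X_k,\QQ_\ell)
\]
are isomorphisms, and likewise for $\mc Y$. The resulting identifications respect products, Chern classes of perfect complexes and pushforward along $p_2$. Consequently
\[
\Tr F^H=\Tr\Phi^H_{i^*L}=\sum_jg_j\,\chi(\Gamma_j,i^*L)\in\QQ .
\]
Theorem \ref{specialization} and \eqref{descent} give $|\Tr F^H|\le C_1\,\delta(\mc G_\Omega,P)$.

Finally, $\Ext^*(\mc G_\Omega,P)\cong\Ext^*(G,FG)$. Applying \eqref{ext} on $X\times X$ and on $X$, we obtain $\delta(\mc G_\Omega,P)\le C_2\,\delta(G,FG)$ with $C_2$ independent of $F$.
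\end{proof}

\begin{coro}\label{ladic}
In the setting of Theorem \ref{trace}, the characteristic polynomial of $F^H$ has rational coefficients, and its complex roots have modulus at most $e^{h_0(F)}$.
\end{coro}

\begin{proof}
Apply the theorem to the iterates of $F$. The power sums of the roots $\lambda_j$ are rational, which gives the first claim. The second follows from $\max_j|\lambda_j|=\limsup_n|\sum_j\lambda_j^n|^{1/n}$.
\end{proof}

\subsection{Saturated categories}\label{saturated}
From now on the ground field is $\CC$. For a smooth projective $X$, the twisted Hochschild--Kostant--Rosenberg isomorphism identifies $HH_*(F)$ with the cohomological Fourier--Mukai transform on $H^*(X,\CC)$; see \cite[Theorem 1.2]{MS} and \cite{Ramadoss}. Together with the comparison of singular and \'etale cohomology, this gives
\begin{equation}\label{HKR}
\Tr HH_*(F)=\Tr F^H .
\end{equation}

Let $\mc C$ be any saturated category, with generator $G$. The operators $HH_*(F)$, for all endofunctors $F$ of $\mc C$, span a finite-dimensional algebra $\mc E\subset\End HH_*(\mc C)$.

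\begin{df}
Let $M$ be a composition factor of the $\mc E$-module $HH_*(\mc C)$, with multiplicities $n_+$ in the even part and $n_-$ in the odd part. We call $M$ \emph{unbalanced} if $n_+\ne n_-$. We call $M$ \emph{geometric} if $HH_*(ba)$ is nonzero on $M$ for some smooth projective variety $X$ and some functors $a:\mc C\to D^b(X)$, $b:D^b(X)\to\mc C$.
\end{df}

\begin{theorem}\label{factors}
Let $\mc C$ be a saturated category over $\CC$, and let $M$ be a composition factor of $HH_*(\mc C)$ which is unbalanced or geometric. Fix a norm on $\End M$, and write $F_M$ for the action of $HH_*(F)$ on $M$. There is a constant $C$ such that for all endofunctors $F$
\[
\|F_M\|\le C\,\delta(G,FG).
\]
In particular $\log\rho(F_M)\le h_0(F)$.
\end{theorem}

\begin{proof}
Let $\mc B$ be the space of linear forms $\beta$ on $\mc E$ for which there is a constant $C_\beta$ with $|\beta(HH_*(F))|\le C_\beta\,\delta(G,FG)$ for all $F$. If $\mc C'$ has a generator $G'$, and $a:\mc C\to\mc C'$ and $b:\mc C'\to\mc C$ are functors, then \eqref{basic} gives
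\begin{equation}\label{sandwich}
\delta(G',aFbG')\le\delta(G',aG)\,\delta(G,FG)\,\delta(G,bG').
\end{equation}
Taking $\mc C'=\mc C$ shows that $\mc B$ is a sub-bimodule of $\mc E^*$. So its annihilator $J\subset\mc E$ is a two-sided ideal.

The supertrace lies in $\mc B$; this is the estimate obtained from the Lefschetz formula in the proof of \cite[Theorem 2.8]{DHKK}. Next let $v=HH_*(ba)$, where $\mc C'=D^b(X)$. Then $\Tr(HH_*(F)\,v)=\Tr HH_*(aFb)$. By \eqref{HKR}, Theorem \ref{trace} and \eqref{sandwich}, the form $x\mapsto\Tr(xv)$ also lies in $\mc B$.

Suppose that $JM\ne0$. The image of $J$ in the semisimple algebra $\mc E/\operatorname{rad}\mc E$ is a product of matrix blocks, and one of them is $\End M$. So some $e\in J$ acts as the identity on $M$ and as zero on all other simple modules. It follows that
\[
0=\sTr e=(n_+-n_-)\dim M,\qquad 0=\Tr(eyv)=(n_++n_-)\Tr(yv|_M)
\]
for all $y\in\mc E$ and all $v$ as above. The first equality says that $M$ is not unbalanced. Since $\mc E$ surjects onto $\End M$, the second says that $v|_M=0$, so $M$ is not geometric.

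This contradiction shows that $JM=0$. The matrix coefficients of $M$ therefore vanish on $J$, so they lie in $\mc B$. This is the first claim. The second follows by applying it to $F^n$.
\end{proof}

Under the hypothesis of \cite[Theorem 2.8]{DHKK}, some eigenvalue of maximal modulus occurs on an unbalanced factor. That theorem is thus a special case of Theorem \ref{factors}. The geometric factors give the result announced in the introduction.

\begin{coro}\label{admissible}
Let $\mc C$ be an admissible subcategory of $D^b(X)$, with $X$ a smooth complex projective variety. Then $\log\rho(HH_*(F))\le h_0(F)$ for every endofunctor $F$ of $\mc C$.
\end{coro}

\begin{proof}
Let $a$ be the inclusion and $b$ its right adjoint. Then $ba\cong\mathrm{id}_{\mc C}$, so every composition factor of $HH_*(\mc C)$ is geometric.
\end{proof}

The same proof applies whenever the identity of $HH_*(\mc C)$ is a linear combination of operators induced by functors that factor through smooth projective varieties.

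\subsection{Example: complete cancellation}
Here is an elementary case in which the bound is attained while the bounds of \cite{DHKK,KST} say nothing. Let $X=E\times E'$ be a product of non-isogenous elliptic curves, let $\iota(x,y)=(-x,y)$, and let $F=\mathrm{id}\oplus\iota^*[1]$. Then $F^H=1-\iota^*$ equals $2$ on $H^1(E)\otimes H^*(E')$ and $0$ on $H^{\rm even}(E)\otimes H^*(E')$. The first space has even and odd parts of dimension four, so all iterates of $F$ have supertrace zero. Moreover $F$ acts by zero on $N(X)$. Corollary \ref{admissible} gives $h_0(F)\ge\log2$. Equality holds because $F^nG$ is a sum of $2^n$ shifts of $G$ and $\iota^*G$.

\section{A transcendental entropy}

We construct a functor whose iterates compute the graded pieces of a finitely presented algebra, one after another. Such an algebra can have an irrational Hilbert series, as Shearer \cite{Shearer} showed, and we transfer this phenomenon to entropy. The algebra below was used by Ko\c{c}ak \cite{Kocak} as a source of intermediate growth. A different relation between growth of algebras and categorical entropy appears in \cite{LP}.

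\subsection{An algebra and its Hilbert series}
Let $U=\bigoplus U_n$ be the quotient of $\CC\langle x,y\rangle$, graded by word length, by the relations
\[
r_1=(\operatorname{ad}x)^3y,\qquad r_2=(\operatorname{ad}y)^3x .
\]
By the Gabber--Kac theorem \cite{GK}, $U$ is the enveloping algebra of the positive nilpotent subalgebra of affine $\mathfrak{sl}_2$. This Lie algebra has dimension two in each positive odd degree and one in each positive even degree. Put $u_n=\dim U_n$. The Poincar\'e--Birkhoff--Witt theorem and Jacobi's triple product give $\sum u_nz^n=1/\theta(z)$, where
\begin{equation}\label{theta}
\theta(z)=\prod_{n\ge1}(1-z^{2n-1})^2(1-z^{2n})=\sum_{n\in\ZZ}(-z)^{n^2}.
\end{equation}
We use the following consequence of Nesterenko's theorem on modular functions.

\begin{theorem}[\cite{Bertrand,DNNS}]\label{nesterenko}
If $q$ is algebraic and $0<|q|<1$, then $\sum_{n\in\ZZ}q^{n^2}$ is transcendental.
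\end{theorem}

\subsection{The functor}
Let $Q$ be the quiver $1\rightrightarrows2\rightrightarrows3\rightrightarrows4$, without relations, with each pair of arrows labelled $x,y$. For a representation $M=(M_1,M_2,M_3,M_4)$, a cubic form in the noncommuting variables $x,y$ defines a map $M_1\to M_4$. Write $r_j=xa_j+yb_j$ with $a_j,b_j$ cubic, and define
\[
\partial:M_1^{\oplus2}\to M_4^{\oplus2},\qquad\partial(v_1,v_2)=(a_1v_1+a_2v_2,\ b_1v_1+b_2v_2).
\]
Let $FM$ be the complex of representations
\[
(0,0,0,M_1^{\oplus2})\xrightarrow{\ \partial\ }(M_2,M_3,M_4,M_4^{\oplus2})
\]
in degrees $-1$ and $0$. In the second term, the last arrows $x$ and $y$ are the first and second inclusions $M_4\to M_4^{\oplus2}$, and the other arrows are those of $M$. Both terms are exact linear functors of $M$. So $F$ is given by a complex of bimodules, and it defines an endofunctor of the saturated category $D^b(\CC Q)$.

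For $n\ge0$ let $W_n=(U_{n-3},U_{n-2},U_{n-1},U_n)$, with arrows acting by left multiplication and $U_j=0$ for $j<0$. The representations $W_0,\dots,W_3$ are the indecomposable projectives, and $W_0$ is the simple representation at the vertex $4$.

\begin{lemma}\label{renewal}
For $n\ge0$ we have $FW_n\cong W_{n+1}\oplus W_0[1]^{\oplus k_{n+1}}$, where the integers $k_n\ge0$ are given by
\[
\kappa(z):=\sum_{n\ge1}k_nz^n=\frac{1-2z+2z^4}{\theta(z)}-1 .
\]
\end{lemma}

\begin{proof}
The ideal of relations $\mc I$ satisfies $\mc I=x\mc I+y\mc I+r_1\CC\langle x,y\rangle+r_2\CC\langle x,y\rangle$. So the sequence
\[
U_{n-3}^{\oplus2}\xrightarrow{\ \partial\ }U_n^{\oplus2}\xrightarrow{(x,\,y)}U_{n+1}\longrightarrow0
\]
is exact. Hence $H^0(FW_n)=W_{n+1}$, and $H^{-1}(FW_n)$ is a sum of
\[
k_{n+1}=\dim\ker\partial=u_{n+1}-2u_n+2u_{n-3}
\]
copies of $W_0$. Since $\CC Q$ is hereditary, $FW_n$ is the direct sum of its shifted cohomologies.
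\end{proof}

\begin{theorem}\label{transcendental}
For every $t\in\RR$, the number $e^{-h_t(F)}$ is the unique solution $z\in(0,1)$ of
\begin{equation}\label{root}
(1+e^{-t})\,\theta(z)=1-2z+2z^4 .
\end{equation}
If $e^t$ is algebraic, then $e^{h_t(F)}$ is transcendental.
\end{theorem}

\begin{proof}
The series $\kappa$ has non-negative coefficients, converges for $|z|<1$, and vanishes at $0$. It tends to infinity as $z\to1^-$, because $\theta(z)\to0^+$ by \eqref{theta}. So there is a unique $z_t\in(0,1)$ with $\kappa(z_t)=e^{-t}$. This equation is equivalent to \eqref{root}.

By Lemma \ref{renewal}, $F^nW_0$ is a direct sum of objects $W_j[s]$. Give such a summand the weight $e^{st}$, and let $w_n$ be the total weight of the summands with $j=0$. The summands with a given $j\le n$ then have total weight $w_{n-j}$, and
\[
w_0=1,\qquad w_n=e^t\sum_{j=1}^nk_jw_{n-j}\quad(n\ge1).
\]
Put $d_n=\sum_s\dim H^s(F^nW_0)\,e^{-st}=\sum_jw_{n-j}\dim W_j$. Then
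\[
\sum_{n\ge0}d_nz^n=\frac{1+z+z^2+z^3}{\theta(z)}\,\sum_{s\ge0}\bigl(e^t\kappa(z)\bigr)^s .
\]
All the series involved have non-negative coefficients. For real $z\in(0,1)$ the right side is finite exactly when $z<z_t$. Hence $\limsup d_n^{1/n}=1/z_t$.

Since $k_1=k_2=k_3=0$, the free module of rank one is $G=\bigoplus_{j=0}^3F^jW_0$. It is a generator, and
\[
\sum_s\dim\Ext^s(G,F^nG)\,e^{-st}=d_n+d_{n+1}+d_{n+2}+d_{n+3}.
\]
By \eqref{ext} we conclude that $h_t(F)=-\log z_t$.

If $e^t$ and $z_t$ were both algebraic, then $\theta(z_t)$ would be algebraic by \eqref{root}. This contradicts Theorem \ref{nesterenko} with $q=-z_t$.
\end{proof}

Solving \eqref{root} numerically at $t=0$ gives $e^{h_0(F)}\approx1.60$.

\section{Open questions}

\subsection{Categories not known to be geometric}
By Theorem \ref{factors}, a counterexample to \eqref{main} requires a composition factor of Hochschild homology which is neither unbalanced nor geometric. In particular it would answer Orlov's question negatively.

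\begin{q}
Can a saturated category over $\CC$ have such a composition factor?
\end{q}

\subsection{Norms of Chern characters}
Our estimates control the action on composition factors, but not the extensions between them.

\begin{q}
Let $X$ be a smooth complex projective variety and $G$ a generator of $D^b(X)$. Is the norm of $\ch(E)\in H^*(X,\RR)$ bounded by a constant multiple of $\delta(G,E)$?
\end{q}

The answer is positive if homological and numerical equivalence agree on $X$, since the coordinates of $\ch(E)$ are then linear combinations of Euler characteristics.

\subsection{Autoequivalences}
The functor of Section 4 is not invertible, as it sends the indecomposable object $W_0$, after finitely many steps, to a decomposable one.

\begin{q}
Is there an autoequivalence $F$ of a saturated category for which $e^{h_0(F)}$ is transcendental?
\end{q}

\end{document}
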